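\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Local relative quasi-convexity of mapping tori]{A short proof of local relative quasi-convexity for mapping tori of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Linton's theorem that a finitely generated mapping torus of a free group is relatively hyperbolic and locally relatively quasi-convex with respect to its maximal sub-mapping tori of finitely generated free groups. From the Feighn--Handel presentation we construct a graph, and check directly that it is fine and hyperbolic and that it coarsely retracts to a co-compact subgraph for each finitely generated subgroup. No combination theorem is used, and the direct limits of folds in the original proof are replaced by the fact that $\Z[t^{\pm1}]$ is Noetherian.
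\end{abstract}

\maketitle

\section{Introduction}

An injective endomorphism $\psi$ of a free group $\F$, of any rank, has a \emph{mapping torus}
\[
M(\psi)=\langle \F,t\mid t^{-1}ft=\psi(f)\text{ for } f\in\F\rangle .
\]
These groups are coherent by a theorem of Feighn--Handel \cite{FH99}, and Mutanguha \cite{Mu21} proved that Baumslag--Solitar subgroups are the only obstruction to hyperbolicity for the finitely generated ones. Linton \cite{Lin25} then described the geometry of their finitely generated subgroups. The purpose of this article is to give a short proof of his theorem.

We call a group a \emph{finite rank mapping torus} if it is isomorphic to the mapping torus of an injective endomorphism of a non-trivial finitely generated free group.

\begin{theorem}[{Linton \cite[Theorem 1.1]{Lin25}}]
\label{main}
Let $\psi$ be an injective endomorphism of a free group and let $G$ be a finitely generated non-free subgroup of $M(\psi)$. The maximal finite rank mapping tori in $G$ form finitely many conjugacy classes, possibly none. If $\mathcal{P}$ is a set of representatives for these classes, then:
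\begin{enumerate}
\item Each finite rank mapping torus $H\leqslant G$ is conjugate in $G$ into exactly one member of $\mathcal{P}$.
\item $G$ is hyperbolic relative to $\mathcal{P}$.
\item Each finitely generated subgroup of $G$ is quasi-convex relative to $\mathcal{P}$.
\end{enumerate}
\end{theorem}

This description of $\mathcal{P}$ makes it canonical. The theorem has many consequences, among them a characterisation of the locally quasi-convex hyperbolic one-relator groups, for which we refer to \cite{Lin25}.

\subsection{The two proofs}

Both proofs start from the Feighn--Handel splitting of $G$ as an HNN-extension of a finitely generated free group over a free factor. Let $T$ be its Bass--Serre tree. In \cite{Lin25}, relative hyperbolicity is obtained by checking the flaring conditions of the Mj--Reeves combination theorem \cite{MR08}. A quasi-convexity criterion is then derived from a study of quasi-geodesics in trees of hyperbolic spaces. To apply it, the intersections of a subgroup with the vertex groups are analysed by means of a strengthened Feighn--Handel theorem, direct limits of tightenings of infinite graph pairs, and lifts of graph maps.

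Our proof needs none of these steps. They are replaced by three observations.
\begin{enumerate}
\item When there are peripheral subgroups, they are stabilisers of ends of $T$. These ends are the vertices of a graph $K$, which is a union of trees $S_v$ indexed by the vertices of $T$. Composing nearest point projections gives a Lipschitz retraction of $K$ to each $S_v$, and a counting argument then gives a linear isoperimetric inequality.
\item For a finitely generated subgroup $H$, the part of a vertex group of $H$ that does not come from outgoing edges is a free group whose abelianisation embeds in an Alexander module of $H$. Since that module is Noetherian, this free group has finite rank.
\item It follows that $H$ acts co-compactly on a union of subtrees of the $S_v$. Nearest point projections coarsely retract $K$ to this union, which is therefore quasi-isometrically embedded.
\end{enumerate}
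The Feighn--Handel theorem is the only result about mapping tori that we quote, and we use it only for $G$. Otherwise we need Bass--Serre theory and the general facts about relative hyperbolicity stated in Section~\ref{sec:fine}. No result of \cite{Lin25} is used.

\subsection{Earlier work}

The overall plan is Linton's: show that the splitting is acylindrical away from the peripheral subgroups, control the vertex groups of a subgroup, and deduce quasi-convexity. Lemma~\ref{lem:stable} is a form of a result of Mutanguha \cite[Proposition 5.3.1]{Mu21}. Section~\ref{sec:hyp} proves by hand a special case of the combination theorem for acylindrical splittings, for which see \cite{BF92,Ka01,Da03,To22}. Bigdely--Wise \cite{BW13} glued fine graphs along their vertices to study splittings over parabolic subgroups, and our retraction is modelled on Mitra's retraction to a ladder \cite{Mi98}. Lemma~\ref{lem:alexander} takes the place of the bound on relative rank in \cite[Section 7]{Lin25}; Kielak--Linton \cite{KL24} use a related argument with the Mayer--Vietoris map of an HNN-extension for a different purpose. The iteration in Lemma~\ref{lem:tame} has counterparts in \cite[Section 7]{Lin25} and in the work of Abdenbi--Wise \cite{AW23}.

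\subsection{Summary of the article}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. In Section~\ref{sec:peripheral} we find the peripheral subgroups and construct $K$. In Section~\ref{sec:hyp} we show that $K$ is fine and hyperbolic. In Section~\ref{sec:qc} we treat finitely generated subgroups and deduce Theorem~\ref{main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Groups acting on trees}

Graphs may have multiple edges, subtrees are non-empty, and actions are without inversions. We write $P_y$ for the stabiliser of $y$ in a group $P$; stabilisers of paths are pointwise. A set or a graph is \emph{$P$-finite} if it is $P$-invariant and consists of finitely many $P$-orbits (of vertices and edges). A map defined on the vertices of a graph \emph{cuts} an edge if it takes different values at the two endpoints.

We use Kurosh's theorem in the following form \cite{Se80}. If a group acts on a tree, freely on the edges, then it is the free product of a free group and the stabilisers of suitably chosen representatives for the orbits of vertices.

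A group $P$ acting on a tree $Y$ is \emph{tame on $Y$} if $Y$ has a $P$-finite subtree. By Bass--Serre theory, $P$ is then generated by finitely many elements and finitely many vertex stabilisers.

\begin{lemma}
\label{lem:trees}
Let $P$ and $Q$ be subgroups of a group $\Gamma$ acting on a tree $Y$.
\begin{enumerate}
\item\label{itm:gen} If $P$ is generated by finitely many elements and finitely many subgroups that each fix a vertex, then $P$ is tame on $Y$. If $P$ is tame on $Y$, then each $P$-finite set of vertices lies in a $P$-finite subtree.
\item\label{itm:meet} Suppose that $\Gamma$ acts freely on the edges of $Y$. If a $P$-finite subtree meets a $Q$-finite subtree, then their intersection is $(P\cap Q)$-finite.
\item\label{itm:values} If a $P$-equivariant map from the vertices of $Y$ to a $P$-set cuts only finitely many $P$-orbits of edges, then its image is $P$-finite.
\end{enumerate}
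\end{lemma}

\begin{proof}
For (1), take a finite subtree $J$ that contains a vertex $y$, the images of $y$ under the given elements, a fixed vertex of each given subgroup, and any other finite set of vertices we like. Each generator moves $J$ to a subtree meeting $J$, so $PJ$ is a subtree.

For (2), if $p\in P$ and $q\in Q$ send an edge to the same place, then $p=q$. So the $(P\cap Q)$-orbit of an edge is determined by its $P$-orbit and its $Q$-orbit.

For (3), unless the map is constant, each of its values is taken at an endpoint of an edge that it cuts.
\end{proof}

\subsection{Fine graphs and relatively quasi-convex subgroups}
\label{sec:fine}

A graph is \emph{fine} if, for each $n$, each edge lies in finitely many circuits (embedded cycles) of length $n$. We use the following definitions of Bowditch \cite{Bo12} and Mart\'inez-Pedroza--Wise \cite{MW11}.

\begin{definition}
\label{def:rh}
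Let a finitely generated group $G$ act with finite edge stabilisers on a connected, fine, hyperbolic, $G$-finite graph $K$. Then $G$ is \emph{hyperbolic relative to} the stabilisers of a set of representatives for the orbits of vertices. A subgroup $H$ is \emph{relatively quasi-convex} if $K$ has a non-empty, connected, quasi-isometrically embedded, $H$-finite subgraph.
\end{definition}

These are equivalent to the definitions in \cite{Hr10}, which are the ones followed in \cite{Lin25}; see \cite[Theorem 5.1]{Hr10} and \cite[Theorem 1.7]{MW11}. In particular, a relatively quasi-convex subgroup is a quasi-convex subset of the coned-off Cayley graph. Hyperbolicity and quasi-convexity relative to the empty collection have their usual meanings.

The following standard facts, in which $G$ and $K$ are as in Definition~\ref{def:rh}, are needed only in Section~\ref{sec:proof}.
\begin{enumerate}
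\item[(F1)] An infinite subgroup of $G$ fixes at most one vertex of $K$ \cite[Lemma 2.2]{MW11}.
\item[(F2)] If $B$ is relatively quasi-convex, then there is an $n$ such that, for any $n$ distinct cosets $g_1B,\ldots,g_nB$, the group $\bigcap_i g_iBg_i^{-1}$ is finite or fixes a vertex of $K$ \cite[Theorem 1.4]{HW09}.
\item[(F3)] If the vertex stabilisers are cyclic, then $G$ is hyperbolic \cite[Corollary 2.41]{Os06} and its finitely generated relatively quasi-convex subgroups are undistorted \cite[Theorem 1.4]{Hr10}, hence quasi-convex.
\end{enumerate}

\subsection{The Feighn--Handel splitting}

\begin{theorem}[{\cite[Theorem 1.2]{FH99}}]
\label{thm:FH}
Every non-trivial finitely generated subgroup $G$ of a mapping torus of a free group has a presentation
\[
G=\langle F,t\mid t^{-1}at=\phi(a)\text{ for }a\in A\rangle,
\]
where $F=A*C$ is a finitely generated free group and $\phi\colon A\to F$ is an injective homomorphism.
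\end{theorem}

We fix such a group and such a presentation for the rest of the article. The Bass--Serre tree $T$ has vertex set $G/F$ and edge set $G/A$. We direct the edge $gA$ from $gF$ to $gtF$, and say that it \emph{leaves} $gF$. Write $v_0=F$ and $e_0=A$ for the base vertex and edge. Let $h\colon G\to\Z$ be the homomorphism with $h(F)=0$ and $h(t)=1$, and call $h(g)$ the \emph{height} of the vertex $gF$. Height increases by one along each directed edge, and vertex stabilisers lie in $\ker h$.

The edges leaving $v_0$ form the $F$-set $F/A$. This is also the vertex set of the Bass--Serre tree for the splitting of $F$ with one vertex group $A$ and one loop, with trivial edge group, for each element of a basis of $C$. Translating, we obtain for each vertex $v$ of $T$ a tree $R_v$ such that:
\begin{itemize}
\item the vertices of $R_v$ are the edges of $T$ that leave $v$;
\item $G_v$ acts on $R_v$, freely on the edges.
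\end{itemize}
In particular,
\begin{equation}
\label{eq:one}
\text{a non-trivial element fixes at most one edge leaving any given vertex.}
\end{equation}
Call a geodesic in $T$ \emph{unimodal} if no two of its edges leave the same vertex. Equivalently, it is a directed path followed by the reverse of a directed path, either of which may be trivial. By \eqref{eq:one}, a geodesic with non-trivial stabiliser is unimodal.

\section{The peripheral subgroups: stabilisers of ends}
\label{sec:peripheral}

In this section we construct the graph $K$ and identify its vertex stabilisers. We first show that stabilisers of directed paths eventually stop shrinking.

\begin{lemma}
\label{lem:stable}
The following hold.
\begin{enumerate}
\item Let $\sigma$ be a directed path of length at most $j$. Then $G_\sigma$ is the free product of a free group and the stabilisers of suitable representatives for the $G_\sigma$-orbits of directed paths of length $j$ that begin with $\sigma$. In particular, stabilisers of finite directed paths are finitely generated.
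\item There is a $k\geqslant1$ such that the stabiliser of any directed path of length $k$ fixes a directed ray beginning with that path.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ ends at $w$, then $G_\sigma$ acts on $R_w$ with vertex stabilisers $G_{\sigma e}$. So the decomposition in (1) follows from Kurosh's theorem and induction on $j$. Applied to the path of length zero at $v_0$, it shows that each $G_\sigma$ is conjugate to a free factor of $F$.

It also shows that only finitely many orbits of directed paths $\sigma$ of length $j$ have $G_\sigma\neq1$. Let $c_j\geqslant0$ be the sum of $2\rk(G_\sigma)-1$ over these orbits. In passing from $j$ to $j+1$, a group $G_\sigma$ of rank $r\geqslant 1$ is replaced by $m\geqslant0$ non-trivial free factors $G_{\sigma e}$ of total rank $r'\leqslant r$. We have $2r'-m\leqslant 2r-1$, with equality only if $m=1$ and $r'=r$, that is, only if $G_\sigma=G_{\sigma e}$ for some $e$. So $c_j$ is non-increasing, and is constant from some $k\geqslant1$ on. Then every directed path of length at least $k$ can be extended by an edge without changing its stabiliser, which proves (2).
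\end{proof}

Fix this $k$. The next proposition contains everything we need to know about the vertex set $\Omega$ of $K$.

\begin{proposition}
\label{prop:omega}
There are a $G$-set $\Omega$, a subtree $T_x\subset T$ for each $x\in\Omega$, and a tree $S_v$ for each vertex $v$ of $T$, chosen equivariantly, with the following properties. Here $\Omega_v=\{x\mid v\in T_x\}$ and $\Omega_e=\{x\mid e\subset T_x\}$.
\begin{enumerate}
\item[(a)] Each vertex of $T_x$ is left by exactly one edge of $T_x$. A directed path of length $k$ lies in $T_x$ for at most one $x$.
\item[(b)] The stabiliser of a directed path of length $k$ fixes a point of $\Omega$. If $G_v\cap G_x\neq1$, then $x\in\Omega_v$.
\item[(c)] The tree $S_v$ has vertex set $\Omega_v$ and is $G_v$-finite, and $G_v$ acts freely on its edges. If $e$ leaves $v$, then $\Omega_e$ is the vertex set of a subtree $S_e\subset S_v$.
\item[(d)] Either every $G_x$ is a finite rank mapping torus, or $\Omega=G/\langle t\rangle$.
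\end{enumerate}
\end{proposition}

\begin{proof}
Call a directed ray \emph{stable} if its stabiliser is non-trivial.

\emph{Case 1: there is a stable ray.} Let $\Omega$ be the set of ends of stable rays, and let $T_x$ be the union of the stable rays with end $x$. Any two of these share a subray, so $T_x$ is a subtree. For each vertex $v\in T_x$ the ray $[v,x)$ is stable, and its first edge is the only edge of $T_x$ leaving $v$.

Let $\sigma$ be a directed path of length $k$ from $v$ with $G_\sigma\neq1$. By Lemma~\ref{lem:stable}, $G_\sigma$ fixes a directed ray $[v,x)$ beginning with $\sigma$. By \eqref{eq:one}, no other stable ray begins with $\sigma$. Hence $\sigma\mapsto x$ is a $G_v$-equivariant bijection from the set of such paths to $\Omega_v$, and $G_\sigma=G_v\cap G_x$. This proves (a) and the first part of (b). If $G_v\cap G_x\neq1$, then $[v,x)$ has non-trivial stabiliser, so it is unimodal. Being eventually directed, it is directed, and so $x\in\Omega_v$. This completes (b).

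By Lemma~\ref{lem:stable}(1) applied to $e_0$, we have $A=A_1*\cdots*A_n*B$, where $B$ is free and the $A_i$ are the stabilisers of representatives for the $A$-orbits in $\Omega_{e_0}$. Here $n\geqslant1$, as $\Omega$ is non-empty and $G$ is transitive on the edges of $T$. Thus $\Omega_{e_0}=\bigsqcup_iA/A_i$. The sets $\Omega_e$ with $e$ leaving $v_0$ partition $\Omega_{v_0}$ and are permuted transitively by $F$, so $\Omega_{v_0}=\bigsqcup_iF/A_i$. Realise
\[
F=A_1*\cdots*A_n*B*C
\]
as a graph of groups with trivial edge groups: take a tree with $n$ vertices carrying $A_1,\ldots,A_n$, and add a loop for each element of a basis of $B$ and of a basis of $C$. Let $S_{v_0}$ be the Bass--Serre tree, whose vertex set is $\Omega_{v_0}$. Omitting the loops for $C$ gives a subtree with vertex set $\Omega_{e_0}$. Translating by $G$ gives (c).

For (d), let $u_0,u_1,\ldots$ be the vertices of a stable ray with end $x$. The groups $Q_i=G_{u_i}\cap G_x$ form an ascending chain of non-trivial finitely generated free groups. Each $g\in G_x$ sends $u_i$ to $u_{i+h(g)}$ for all large $i$, so $G_x\cap\ker h=\bigcup_iQ_i$. By (c), two of the pairs $(u_i,x)$ lie in the same $G$-orbit, so $h(G_x)=p\Z$ with $p>0$. Choose $s\in G_x$ with $h(s)=p$. For large $i$ we have $s^jQ_is^{-j}=Q_{i+jp}$ for all $j\geqslant0$. Hence $s^{-1}Q_is\leqslant Q_i$ and
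\[
G_x=\Bigl(\bigcup_{j\geqslant0}s^jQ_is^{-j}\Bigr)\rtimes\langle s\rangle .
\]
This is the mapping torus of the endomorphism $q\mapsto s^{-1}qs$ of $Q_i$.

\emph{Case 2: there is no stable ray.} Directed paths of length $k$ now have trivial stabiliser. Let $\Omega=G/\langle t\rangle$, and for $x=g\langle t\rangle$ let $T_x$ be the directed line with vertices $gt^iF$, $i\in\Z$. Then $\Omega_{v_0}=F\langle t\rangle/\langle t\rangle$ is a free $F$-orbit, which we identify with $F$, and $\Omega_{e_0}$ corresponds to $A$. Let $S_{v_0}$ be the Cayley tree of $F$ for the union of a basis of $A$ and a basis of $C$. This gives (c) and (d), and (b) holds because $G_v\cap G_x$ is always trivial. Finally, suppose that a directed path $\sigma$ of length $k$ from $v$ lies in $T_x$ and $T_y$. Write $y=gx$ with $g\in G_v$. Then $g\sigma=\sigma$, so $g=1$, which gives (a).
\end{proof}

\begin{lemma}
\label{lem:acyl}
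The following hold.
\begin{enumerate}
\item If $x\neq y$, then $T_x\cap T_y$ has diameter less than $2k$.
\item If $d_T(v,w)\geqslant2k$, then $G_v\cap G_w$ fixes a vertex of $S_v$.
\item If $e$ leaves $v$ and $g\in G_v$ sends a point of $\Omega_e$ into $\Omega_e$, then $g\in G_e$. In particular, $S_e$ is $G_e$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
A unimodal geodesic of length at least $2k$ contains a directed path of length $k$. Geodesics in $T_x$ are unimodal, so (1) follows from (a). If $G_v\cap G_w\neq1$, then $[v,w]$ is unimodal, so (2) follows from (b). By (a), the sets $\Omega_e$ with $e$ leaving $v$ are disjoint, which gives (3).
\end{proof}

\begin{definition}
Let $K$ be the graph with vertex set $\Omega$ whose edge set is the disjoint union of the edge sets of the trees $S_v$. An edge coming from $S_v$ has \emph{level} $v$. We write $d_v$ for the path metric of $S_v$.
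\end{definition}

If $e$ joins $u$ and $v$, then $S_u$ and $S_v$ meet in the non-empty set $\Omega_e=\Omega_u\cap\Omega_v$, so $K$ is connected. By (c), $K$ is $G$-finite and $G$ acts freely on its edges. Freeness has the following consequence:
\begin{equation}
\label{eq:free}
\text{a $G$-finite set of pairs $(\epsilon,z)$ contains finitely many with a given edge $\epsilon$ of $K$.}
\end{equation}

\section{Relative hyperbolicity: projections and area}
\label{sec:hyp}

The goal of this section is the following theorem.

\begin{theorem}
\label{thm:hyp}
The graph $K$ is fine and hyperbolic.
\end{theorem}

\subsection{Projections}

Let $e$ be an edge of $T$ and let $w$ be either of its endpoints. The group $G_e$ is finitely generated and $\Omega_e$ is $G_e$-finite, so $\Omega_e$ lies in a $G_e$-finite subtree $Y\subset S_w$. By (b), a vertex of $Y$ outside $\Omega_e$ has trivial stabiliser in $G_e$. Hence there is a $G_e$-equivariant retraction from the vertex set of $Y$ to $\Omega_e$. Precomposing with the nearest point projection to $Y$ gives a retraction
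\[
q_{w,e}\colon\Omega_w\to\Omega_e
\]
that cuts only edges of $Y$. We make these choices for $e_0$ and translate them by $G$. By \eqref{eq:free}, a given edge of $S_w$ is cut by $q_{w,e}$ for only finitely many $e$.

For each vertex $v$ of $T$ we now define a retraction $\pi_v\colon\Omega\to\Omega_v$. Given $x$, choose a vertex $w\in T_x$ and apply the maps $q$ in turn along the geodesic from $w$ to $v$. These maps fix $x$ for as long as the geodesic stays in $T_x$, so the result does not depend on $w$. By construction, $\pi_{gv}(gx)=g\pi_v(x)$, and
\begin{equation}
\label{eq:factor}
\pi_v=\pi_v\circ\pi_{w'}\text{ on }\Omega_w\quad\text{whenever }w'\in[w,v].
\end{equation}

\begin{lemma}
\label{lem:proj}
There is a constant $D$ such that the following hold for all $v$.
\begin{enumerate}
\item If $x$ and $y$ are adjacent in $K$, then $d_v(\pi_vx,\pi_vy)\leqslant D$.
\item If $d_T(v,w)\geqslant2k$, then $\pi_v(\Omega_w)$ has diameter at most $D$ in $S_v$.
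\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, for each $j$, an edge $\epsilon$ of level $w$ is cut by $\pi_v$ for only finitely many $v$ at distance $j$ from $w$. This is clear for $j=0$. For $j>0$, suppose that $\pi_v$ cuts $\epsilon$, and let $e=[w,w']$ be the first edge of $[w,v]$. Then $q_{w,e}$ cuts $\epsilon$, which leaves finitely many possibilities for $e$. Moreover, $\pi_v$ cuts one of the finitely many edges of the geodesic in $S_{w'}$ between the images under $q_{w,e}$ of the endpoints of $\epsilon$. The claim follows by induction.

Let $\mathcal{E}$ be the set of pairs $(\epsilon,v)$ such that $\pi_v$ cuts $\epsilon$ and the level of $\epsilon$ is within distance $2k$ of $v$. By the claim, $\mathcal{E}$ is $G$-finite. This gives (1) for edges whose level is within distance $2k$ of $v$. For all other edges, (1) follows from (2).

By \eqref{eq:factor}, it suffices to prove (2) when $d_T(v,w)=2k$. Put $P=G_v\cap G_w$. As $\mathcal{E}$ is $G$-finite, $\pi_v$ cuts finitely many $P$-orbits of edges of $S_w$. So $\pi_v(\Omega_w)$ is $P$-finite by Lemma~\ref{lem:trees}(\ref{itm:values}). It is therefore bounded, since $P$ fixes a vertex of $S_v$ by Lemma~\ref{lem:acyl}(2). The bound is uniform because, again by the $G$-finiteness of $\mathcal{E}$, the map $\pi_v|\Omega_w$ is constant for all but finitely many $G$-orbits of such pairs $(v,w)$.
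\end{proof}

\subsection{A linear isoperimetric inequality}

For each edge $e$ of $T$, directed from $u$ to $v$, and each edge $\epsilon$ of $S_e\subset S_u$, attach a 2-cell to $K$ along the circuit formed by $\epsilon$ and the geodesic of $S_v$ with the same endpoints. Call the resulting complex $X$. It has finitely many $G$-orbits of 2-cells, so by \eqref{eq:free} each edge of $K$ lies in finitely many 2-cells.

If $x,y\in\Omega_e$, then the geodesic from $x$ to $y$ in $S_u$ lies in $S_e$. Pushing each of its edges across the corresponding 2-cell and cancelling backtracks, we see that
\begin{equation}
\label{eq:push}
\text{the geodesics from $x$ to $y$ in $S_u$ and $S_v$ are homotopic across $d_u(x,y)$ 2-cells.}
\end{equation}

\begin{proposition}
\label{prop:area}
A closed edge path of length $n$ in $K$ can be contracted in $X$ across at most $6kDn$ 2-cells.
\end{proposition}

\begin{proof}
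Let $\gamma=\epsilon_1\cdots\epsilon_n$ be the path, and choose a vertex $r$ of $T$ such that $\Omega_r$ contains the basepoint of $\gamma$. Regard $T$ as rooted at $r$, independently of the directions of its edges, and let $T^v$ be the subtree spanned by $v$ and its descendants. An \emph{excursion at $v$} is a subpath $\epsilon_i\cdots\epsilon_j$, with $1\leqslant i\leqslant j\leqslant n$, that is maximal subject to all its levels lying in $T^v$. The vertex $v$ is part of the data of the excursion.

The only excursion at $r$ is $\gamma$. If $v\neq r$ and $e$ joins $v$ to its parent, then each endpoint $x$ of an excursion at $v$ lies in $\Omega_e$. Indeed, $T_x$ contains a vertex of $T^v$, and also a vertex outside $T^v$, namely $r$ or the level of the neighbouring edge of $\gamma$.

Call an excursion \emph{open} if its endpoints are distinct. The index sets of any two excursions are nested or disjoint, so at most $2n$ different index sets occur. The excursions with a given index set and endpoints $x\neq y$ are at distinct vertices of a geodesic issuing from $r$, and these vertices lie in $T_x\cap T_y$. By Lemma~\ref{lem:acyl}(1) there are at most $2k$ of them. Hence there are at most $4kn$ open excursions.

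Let $\beta$ be an excursion at $v\neq r$ with endpoints $x$ and $y$. Let $e$ join $v$ to its parent, let $u$ be the vertex that $e$ leaves, and put $c(\beta)=d_u(x,y)$. Every excursion at $v$ is a concatenation of edges of $S_v$ and excursions at children of $v$. We work towards the root. Once its sub-excursions have been dealt with, $\beta$ has become a path in $S_v$. We tighten this to a geodesic, and use \eqref{eq:push} to move it into the tree of the parent of $v$ across $c(\beta)$ 2-cells. At the end, $\gamma$ is a closed path in the tree $S_r$. So it suffices to bound $\sum_\beta c(\beta)$.

Decompose $\beta$ into single edges whose levels are at distance less than $2k$ from $v$, and excursions at descendants $w$ of $v$ with $d_T(v,w)=2k$. Let $a(\beta)$ be the number of these single edges, and let $b(\beta)$ be the number of these excursions that are open. An excursion at $w$ has its endpoints in $\Omega_w$, and $d_T(u,w)\geqslant2k$. Applying Lemma~\ref{lem:proj} to each piece gives
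\[
c(\beta)=d_u(\pi_ux,\pi_uy)\leqslant D\bigl(a(\beta)+b(\beta)\bigr).
\]
Each $\epsilon_i$ contributes to $a(\beta)$ for at most $2k$ excursions $\beta$, and each open excursion contributes to $b(\beta)$ for at most one. Thus $\sum_\beta c(\beta)\leqslant D(2kn+4kn)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}

The 2-cells of $X$ have bounded perimeter, and a geodesic space with a linear isoperimetric inequality is hyperbolic \cite[Theorem III.H.2.9]{BH99}. So $K$ is hyperbolic by Proposition~\ref{prop:area}.

Let $\gamma$ be a circuit of length $n$ through an edge $\epsilon$. It is the mod 2 boundary of a set of at most $6kDn$ 2-cells. Partition this set by the equivalence relation generated by sharing an edge. The boundaries of the classes are edge-disjoint mod 2 cycles with sum $\gamma$. As $\gamma$ is a circuit, one class has boundary $\gamma$. Each cell of that class is joined to $\epsilon$ by a chain of at most $6kDn$ cells in which consecutive cells share an edge. Since each edge lies in finitely many 2-cells, only finitely many cells of $X$ can be reached from $\epsilon$ in this way. So there are finitely many possibilities for $\gamma$, and $K$ is fine. \qed

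\section{Vertex groups of subgroups and local relative quasi-convexity}
\label{sec:qc}

We now turn to subgroups.

\begin{theorem}
\label{thm:qc}
If $H\leqslant G$ is finitely generated, then $K$ has a non-empty, connected, quasi-isometrically embedded, $H$-finite subgraph.
\end{theorem}

Fix a finitely generated subgroup $H$. By Lemma~\ref{lem:trees}(\ref{itm:gen}), every vertex of $T$ lies in an $H$-finite subtree. If $T'$ is such a subtree and $w$ is any vertex, then the edges of $T'$ leaving $w$ form an $H_w$-finite set, as do the edges of $T'$ entering $w$.

\subsection{The Alexander module}

The vertex groups $H_v$ need not be finitely generated. The next lemma is the source of all the finiteness that we need.

\begin{lemma}
\label{lem:alexander}
For every vertex $v$ of $T$, the group $H_v$ is tame on $R_v$.
\end{lemma}

\begin{proof}
Let $T'$ be an $H$-finite subtree containing $v$. For each vertex $w\in T'$, Kurosh's theorem for the action on $R_w$ gives
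\begin{equation}
\label{eq:kurosh}
H_w=H_{e_1}*\cdots*H_{e_m}*C_w,
\end{equation}
where $e_1,\ldots,e_m$ represent the $H_w$-orbits of edges of $T'$ leaving $w$, and $C_w$ is the free product of all the remaining factors. The group $C_w$ is free, being a subgroup of $G_w$. By Lemma~\ref{lem:trees}(\ref{itm:gen}), it suffices to show that $C_v^{\ab}$ is finitely generated. We choose \eqref{eq:kurosh} for one vertex in each $H$-orbit and transport it by conjugation, so that the summands $C_w^{\ab}\leqslant H_w^{\ab}$ are permuted by $H$.

Let $N=H\cap\ker h$. This group contains every $H_w$ and preserves heights. The Mayer--Vietoris sequence for its action on $T'$ \cite[Section VII.9]{Br82} gives an exact sequence of $\Z[H/N]$-modules
\[
\bigoplus_{e\in E(N\backslash T')}H_e^{\ab}\xrightarrow{\ \iota-\tau\ }\bigoplus_{w\in V(N\backslash T')}H_w^{\ab}\longrightarrow N^{\ab},
\]
where $\iota$ and $\tau$ are induced by the inclusions of an edge group in its initial and terminal vertex groups. Grade the middle term by the height of $w$, and the left term by the height of the vertex that $e$ leaves. Then $\iota$ preserves degree and $\tau$ raises it by one. By \eqref{eq:kurosh}, $\iota$ is injective and its image is complementary to the graded submodule
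\[
U=\bigoplus_{w\in V(N\backslash T')}C_w^{\ab}.
\]
Let $a$ be a non-zero element of the left term, with lowest homogeneous component $a_0$. The lowest component of $(\iota-\tau)(a)$ is $\iota(a_0)$, which is not in $U$. So $U$ meets the image of $\iota-\tau$ trivially, and hence embeds in $N^{\ab}$.

The group $H/N$ is trivial or infinite cyclic, so $\Z[H/N]$ is Noetherian. Since $H$ is finitely generated, $N^{\ab}$ is a finitely generated $\Z[H/N]$-module, and hence so is $U$. Now $H/N$ permutes the summands of $U$ freely, because its non-trivial elements change heights. The coinvariants of $U$ are therefore $\bigoplus_{w\in V(H\backslash T')}C_w^{\ab}$, and they form a finitely generated abelian group.
\end{proof}

\subsection{From $R_v$ to $S_v$}

Fix an $H$-finite subtree $T'\subset T$. For each vertex $v\in T'$, let $Z_v$ be the set of $x\in\Omega_v$ such that the directed path of length $k$ from $v$ in $T_x$ lies in $T'$.

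\begin{lemma}
\label{lem:tame}
For each $v\in T'$, the group $H_v$ is tame on $S_v$ and the set $Z_v$ is $H_v$-finite.
\end{lemma}

\begin{proof}
Call a directed path from $v$ \emph{supported} if it lies in some $T_x$. By (a), each $x\in\Omega_v$ determines one supported path of each length. So the supported paths of any given length form a $G_v$-finite set.

Let $\sigma$ be any directed path from $v$, and let $w$ be its last vertex. The edges $e$ for which $\sigma e$ is supported form a $G_\sigma$-finite set of vertices of $R_w$. As $G_\sigma$ is finitely generated, this set lies in a $G_\sigma$-finite subtree $Y\subset R_w$. By Lemma~\ref{lem:alexander}, there is an $H_w$-finite subtree $Y'\subset R_w$ that meets $Y$ and contains all the edges of $T'$ leaving $w$. Since $H_\sigma=G_\sigma\cap H_w$, the subtree $Y\cap Y'$ is $H_\sigma$-finite by Lemma~\ref{lem:trees}(\ref{itm:meet}). Therefore:
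\begin{enumerate}
\item[(i)] $H_\sigma$ is generated by finitely many elements and finitely many subgroups of the form $H_{\sigma e}$.
\item[(ii)] The edges $e$ of $T'$ for which $\sigma e$ is supported form an $H_\sigma$-finite set.
\end{enumerate}
We apply these statements $k$ times, starting from the path of length zero. By (i), $H_v$ is generated by finitely many elements and finitely many groups $H_\sigma$ with $\sigma$ of length $k$. Each of these fixes a vertex of $S_v$ by (b), so $H_v$ is tame on $S_v$. By (ii), the supported paths of length $k$ in $T'$ form an $H_v$-finite set. By (a), this set is in equivariant bijection with $Z_v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qc}}

Choose, $H$-equivariantly, an $H_e$-orbit $Z_e\subset\Omega_e$ for each edge $e$ of $T'$. By Lemma~\ref{lem:tame}, we may then choose, $H$-equivariantly, an $H_v$-finite subtree $L_v\subset S_v$ for each vertex $v\in T'$, containing $Z_v$ and the sets $Z_e$ for all edges $e$ of $T'$ incident to $v$. The subgraph
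\[
L=\bigcup_{v\in T'}L_v\subset K
\]
is connected and $H$-finite. Let $d_L$ be its path metric, and let $p_v\colon\Omega_v\to L_v$ be the nearest point projection in $S_v$. These projections almost agree where they overlap.

\begin{lemma}
\label{lem:agree}
There is a constant $M$ such that $d_L(p_vx,p_wx)\leqslant M$ for all $x\in\Omega$ and all vertices $v,w\in T'\cap T_x$.
\end{lemma}

\begin{proof}
First let $e$ be an edge of $T'$, directed from $u$ to $v$, and consider the $H_e$-equivariant map $x\mapsto(p_ux,p_vx)$ on the vertices of $S_e$. If it cuts an edge $\epsilon$, then either $\epsilon$ lies in $L_u$, or the geodesic of $S_v$ between the endpoints of $\epsilon$ contains an edge of $L_v$. In both cases, the 2-cell of $X$ associated with $\epsilon$ contains an edge of $L$. Since $L$ is $H$-finite and each edge lies in finitely many 2-cells, such edges $\epsilon$ lie in finitely many $H$-orbits. By Lemma~\ref{lem:acyl}(3), they lie in finitely many $H_e$-orbits. The image of the map is then $H_e$-finite by Lemma~\ref{lem:trees}(\ref{itm:values}), so $d_L(p_ux,p_vx)$ is bounded on $\Omega_e$. As $T'$ is $H$-finite, a single bound $M_0$ works for all $e$.

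In general, $[v,w]$ lies in $T'\cap T_x$, so it is the union of directed paths from $v$ and from $w$ to some vertex $z$. If $u\in[v,w]$ is at distance at least $k$ from $z$, then $x\in Z_u\subset L_u$, and so $p_ux=x$. Thus $p_ux$ can change only across the at most $2k$ edges of $[v,w]$ within distance $k$ of $z$, and we may take $M=2kM_0$.
\end{proof}

For $x\in\Omega$, call a vertex $v\in T'$ \emph{admissible} if it is as close as possible to $T_x$. Choose an admissible $v$ and put
\[
\rho(x)=p_v(\pi_vx)\in L.
\]
If $T_x$ misses $T'$, then $v$ is unique. Otherwise $v\in T_x$ and $\pi_vx=x$, so by Lemma~\ref{lem:agree} a different choice moves $\rho(x)$ by at most $M$ in $L$.

Let $x$ and $y$ be the endpoints of an edge of level $w$. As $w$ lies in both $T_x$ and $T_y$, the vertex $v$ of $T'$ nearest to $w$ is admissible for both $x$ and $y$. The projection $p_v$ does not increase distances, so Lemma~\ref{lem:proj}(1) gives
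\[
d_L(\rho(x),\rho(y))\leqslant D+2M.
\]
If $x$ is a vertex of $L_v$, then $v$ is admissible for $x$ and $p_v(\pi_vx)=x$, so $d_L(x,\rho(x))\leqslant M$. Hence, for all vertices $x$ and $y$ of $L$,
\[
d_K(x,y)\leqslant d_L(x,y)\leqslant(D+2M)\,d_K(x,y)+2M.
\]
So $L$ is quasi-isometrically embedded in $K$. \qed

\subsection{Proof of Theorem~\ref{main}}
\label{sec:proof}

By Theorem~\ref{thm:FH}, the constructions above apply to $G$. By Theorems~\ref{thm:hyp} and~\ref{thm:qc}, $G$ is hyperbolic relative to the stabilisers of representatives for the finitely many orbits in $\Omega$, and every finitely generated subgroup is relatively quasi-convex.

We claim that each finite rank mapping torus $H\leqslant G$ fixes a unique point of $\Omega$. Write $H=\langle B,s\rangle$, where $B$ is a non-trivial finitely generated free group, $s^{-1}Bs\leqslant B$, and the cosets $s^iB$ are distinct. For every $n$ we have $\bigcap_{i=0}^ns^iBs^{-i}=B$. Since $B$ is infinite and relatively quasi-convex, it fixes some $x\in\Omega$ by (F2). The infinite group $s^{-1}Bs\leqslant B$ then fixes both $x$ and $s^{-1}x$, so $sx=x$ by (F1). Thus $H$ fixes $x$, and by (F1) it fixes no other point.

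There are two cases, according to Proposition~\ref{prop:omega}(d). Suppose first that every $G_x$ is a finite rank mapping torus. By the claim, the groups $G_x$ are exactly the maximal finite rank mapping tori in $G$, and each finite rank mapping torus lies in $G_x$ for exactly one $x$. So $\mathcal{P}$ is the set of stabilisers of representatives for the orbits in $\Omega$, and (1), (2) and (3) hold.

Otherwise $\Omega=G/\langle t\rangle$. A finite rank mapping torus is not cyclic, so by the claim $G$ contains none. Hence $\mathcal{P}$ is empty and (1) is vacuous. By (F3), $G$ is hyperbolic and its finitely generated subgroups are quasi-convex, which gives (2) and (3). \qed

\end{document}
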